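\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{algorithm}{Algorithm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mineig}{mineig}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\Es}{\mathrm{E}_*}
\newcommand{\Em}{\mathbb{E}_m}
\newcommand{\EN}{\mathbb{E}_N}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\uC}{\mathsf{C}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\lp}{\lesssim_{\Pr}}
\newcommand{\tp}{\to_{\Pr}}

\begin{document}

\title[Inference with a Dense Orthogonalization Parameter]{Valid Post-Regularization Inference with a Dense Orthogonalization Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{footnotesize}
\textbf{Abstract.} Orthogonal estimating equations contain two high-dimensional parameters: the nuisance parameter of the model and the parameter that makes the equations orthogonal. Chernozhukov, Hansen and Spindler (2015) establish valid inference when both are sparse. We show that the second need not be sparse, or even consistently estimable. If the Jacobian is well conditioned and positive definite, a multiplicative weights algorithm makes the equations orthogonal in the population up to an error of order $\sqrt{\log(pn)/n}$ in each coordinate. This gives uniformly valid root-$n$ inference for smooth estimating equations with no sparsity condition on the inverse Jacobian and no conditional mean restriction. In the linear instrumental variables model with many controls and instruments, where errors are only uncorrelated with the exogenous variables, we obtain the rate $n^{-1/2}+s\log(pn)/n$. Here $s$ is the smaller of the sparsity indices of the outcome equation and the first stage. The estimator does not need to know which is smaller, the outcome equation may be fully dense, and slightly more than four moments suffice. A lower bound shows that this rate is minimax optimal.
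\end{footnotesize}

\section{Introduction}

Inference on a low-dimensional parameter $\alpha$ after regularization usually rests on estimating equations whose derivative with respect to the nuisance parameter is zero. Chernozhukov, Hansen and Spindler (2015), hereafter CHS, give a general theory for such equations. Orthogonality has a price. It introduces a second high-dimensional parameter, the orthogonalization parameter, which solves a linear system in the population Jacobian. A researcher may have good reason to think that few variables enter the model. There is seldom a reason to think that the inverse of its Jacobian has sparse rows.

CHS verify their high-level conditions when all nuisance components are approximately sparse, with a common index $s$ such that $s^2\log^2(pn)/n\to0$. Their Proposition 5 does so for a linear instrumental variables (IV) model with many controls and instruments. Later work has weakened this requirement in two ways. If the two parameters have indices $s_1$ and $s_2$, cross-fitting needs only the product condition $s_1s_2\log^2(pn)/n\to0$ (Chernozhukov et al., 2018). If the sparse parameter describes a correctly specified conditional mean, it is enough in several models that $(s_1\wedge s_2)\log(pn)=o(\sqrt n)$ (Javanmard and Montanari, 2014; Liu, Wang and Wang, 2023; Bradic et al., 2025). Results of the second kind choose weights using the regressors in the estimation sample and then condition on those regressors. This argument is not available for misspecified likelihoods, for general estimating equations, or for the IV model of CHS, whose errors satisfy only zero covariance conditions. In those settings, every root-$n$ result for $p\gg n$ that we know of restricts both parameters.

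The goal of this paper is to remove the restriction on the second parameter. There are three main results.

First, approximate orthogonality can be learned when the orthogonalization parameter itself cannot. Given $n$ noisy observations of a positive definite system $Jv=b$ in dimension $p\gg n$, we construct $\hat v$ with bounded Euclidean norm and
$$\|b-J\hat v\|_\infty\lp\sqrt{\log(pn)/n}.$$
Here $b$ and $J$ are population quantities, and $J^{-1}b$ may be fully dense (Proposition \ref{p:bal}).

Second, for smooth estimating equations with a positive definite Jacobian, this gives uniformly valid inference when the model parameter alone has sparsity $o(\sqrt n/\log(pn))$. If the orthogonalization parameter can be estimated consistently, at any rate, the estimator has the same influence function as the oracle (Proposition \ref{p:gen}).

Third, in the IV model of CHS a single estimator attains the rate
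\begin{equation}\label{eq:rate}
\frac1{\sqrt n}+(s_{\mathrm{out}}\wedge s_{\mathrm{fs}})\,\frac{\log(pn)}n,
\end{equation}
where $s_{\mathrm{out}}$ and $s_{\mathrm{fs}}$ are the sparsity indices of the outcome equation and the first stage. It delivers uniformly valid confidence sets when the second term is $o(n^{-1/2})$. If the first stage is the sparse part, the outcome equation is unrestricted. If the outcome equation is the sparse part, the first stage need only be sparse enough to be estimated consistently (Proposition \ref{p:iv}). The rate (\ref{eq:rate}) cannot be improved, and the condition on the first stage cannot be dropped (Proposition \ref{p:low}).

These gains have some costs. We use i.i.d.\ data and split the sample. We bound moments of all linear combinations of the variables, which CHS do not need to do. Our tuning constants must exceed thresholds that depend on the moment and eigenvalue bounds, and we do not study their choice in finite samples.

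Section 2 presents the algorithm that creates orthogonality. Section 3 applies it to general estimating equations, and Section 4 treats the IV model. Section 5 reviews related work. Proofs not given in the text are in the appendix.

\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean or operator norm. The symbols $\|\cdot\|_1$, $\|\cdot\|_\infty$ and $\|\cdot\|_0$ denote the sum of the absolute entries, the largest absolute entry and the number of non-zero entries. We fix constants $0<\lc\le1\le\uC$ and $\sq>4$, the dimension $k$ of $\alpha$, and a sequence $\delta_n\searrow0$. We write $a\lesssim b$ for $a=O(b)$, $a\lp b$ for $a=O_{\Pr}(b)$, $\leadsto$ for convergence in distribution, and ``wp $\to1$'' for ``with probability tending to one''. Limits are taken along an arbitrary sequence of laws that satisfy the stated conditions, so all conclusions are uniform over such laws.

The $n\ge3$ observations are divided into training blocks of size $m$ and an evaluation sample of size $N\ge n/2$. Averages over a block and over the evaluation sample are $\Em$ and $\EN$. Expectation over a new observation, with all estimates held fixed, is $\Es$. Throughout,
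$$L=\log(pn),\qquad\lambda=\sqrt{L/m}.$$
The reader may think of $m$ as a fixed fraction of $n$. Section 4.2 explains how to take $m=o(n)$, so that splitting costs nothing asymptotically.

\section{Achieving Orthogonality Without Sparsity}

\subsection{The Setting} Let $(b_i,H_i)_{i=1}^m$ be i.i.d., where $b_i$ is a vector of dimension at most $p$ and $H_i$ is a conformable square matrix. Put $J=\Ep[H_i]$ and $R(v)=\Ep[b_i-H_iv]$. We assume that, for a known $\sigma\ge1$ and all $v$,
\begin{equation}\label{eq:B}
v'Jv\ge\lc\|v\|^2,\qquad\max_j\Ep[(b_i-H_iv)_j^2]\le\sigma^2(1+\|v\|)^2.
\end{equation}
The matrix $J$ need not be symmetric. In our applications $R(v)=0$ is the orthogonality condition, and we call $v$ \emph{balanced} if $\|R(v)\|_\infty$ is of order $\lambda$.

The usual approach solves the sample equations approximately and bounds the gap between sample and population by a multiple of $\lambda\|\hat v\|_1$. For a dense solution this bound is of no use. We instead let each observation evaluate a candidate that was chosen before that observation was seen.

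\subsection{Balancing via Multiplicative Weights} The algorithm keeps a signed weight on each equation, which records how much that equation has been violated so far. Given the weight vector $u$, it looks for a candidate $v$ that satisfies the single inequality $u'R(v)\le0$. Positive definiteness supplies one with no knowledge of $J$: it suffices to move far enough in the direction $u$. Let
$$\phi(x)=1+x+x^2/2,$$
the function used by Catoni (2012) to estimate means under heavy tails.

\begin{algorithm}[Balancing]\label{a:bal} Start from a vector $\tilde v$, which may be zero. For each radius $\rho\in\{2^l\lambda:l=0,\dots,\lceil\log_2n\rceil\}$, set
$$\tau=\frac{\lambda}{\sigma(1+\|\tilde v\|+\rho)},\qquad W_0^+=W_0^-=(1,\dots,1)',$$
and do the following for $i=1,\dots,m$.

(1) Put $u_i=W^+_{i-1}-W^-_{i-1}$. If $0<\lambda\|u_i\|_1\le\rho\|u_i\|$, set $v_i=\tilde v+\rho u_i/\|u_i\|$. Otherwise set $v_i=\tilde v$.

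(2) Put $r_i=b_i-H_iv_i$ and $W^\pm_{ij}=W^\pm_{i-1,j}\,\phi(\pm\tau r_{ij})$ for each $j$.

\noindent Let $\Phi_i=\sum_j(W^+_{ij}+W^-_{ij})$, and accept $\rho$ if $\Phi_m\le(pn)^4$. Return $\hat v=m^{-1}\sum_{i=1}^mv_i$ for the smallest accepted radius, or $\tilde v$ if no radius is accepted.
\end{algorithm}

When $H_i$ has rank one, as in regression, the algorithm takes $O(mp\log n)$ operations.

\begin{proposition}[Approximate Orthogonality Without Sparsity]\label{p:bal} Assume (\ref{eq:B}). Let $\tilde v$ be non-random with $\|R(\tilde v)\|\le\lc\sqrt n$, and put $\bar\rho=\lambda\vee(2\|R(\tilde v)\|/\lc)$. With probability at least $1-4/n$,
$$\|R(\hat v)\|_\infty\le7\sigma(1+\|\tilde v\|+\bar\rho)\lambda,\qquad\|\hat v-\tilde v\|\le\bar\rho,\qquad\|\hat v-\tilde v\|_1\le\bar\rho^2/\lambda.$$
\end{proposition}

The first bound places no structure on the solution of $R(v)=0$. The other two show that balancing does not spoil a good starting value. If $\|R(\tilde v)\|\lesssim\sqrt s\lambda$, the correction has Euclidean norm $O(\sqrt s\lambda)$ and $\ell_1$ norm $O(s\lambda)$, which are the Lasso rates.

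\begin{proof}
Since $\phi\ge1/2$, all weights are positive. Let $\Ep_{i-1}$ denote expectation given the first $i-1$ observations. These determine $v_i$, and $\|v_i\|\le\|\tilde v\|+\rho$. Hence, for every radius,
\begin{equation}\label{eq:mom}
\Ep_{i-1}[r_i]=R(v_i),\qquad\tau^2\Ep_{i-1}[r_{ij}^2]\le\lambda^2,\qquad\tau\le\lambda.
\end{equation}

Step 1 (A radius no larger than $\bar\rho$ is accepted). The largest radius is at least $n\lambda\ge\sqrt n$. So there is a smallest radius $\rho$ with $\lc\rho\ge\|R(\tilde v)\|$, and it satisfies $\rho\le\bar\rho$. Consider the run with this radius. If $v_i=\tilde v+\rho u_i/\|u_i\|$, then
$$u_i'R(v_i)=u_i'R(\tilde v)-\rho\,u_i'Ju_i/\|u_i\|\le\|u_i\|\,(\|R(\tilde v)\|-\lc\rho)\le0.$$
Otherwise $v_i=\tilde v$ and $u_i'R(v_i)\le\rho\|u_i\|\le\lambda\|u_i\|_1\le\lambda\Phi_{i-1}$. In both cases (\ref{eq:mom}) gives
$$\Ep_{i-1}[\Phi_i]\le(1+\lambda^2/2)\Phi_{i-1}+\tau u_i'R(v_i)\le(1+3\lambda^2/2)\Phi_{i-1}.$$
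As $m\lambda^2=L$, we get $\Ep[\Phi_m]\le2pe^{3L/2}$. By Markov's inequality, this radius is rejected with probability at most $2p(pn)^{-5/2}\le2/n$.

Step 2 (Every accepted radius gives balance). We have $\phi(x)\phi(-x)=1+x^4/4\ge1$. Thus, by (\ref{eq:mom}),
$$\Ep_{i-1}[1/\phi(\pm\tau r_{ij})]\le\Ep_{i-1}[\phi(\mp\tau r_{ij})]\le\exp\{\mp\tau R_j(v_i)+\lambda^2/2\}.$$
It follows that for each radius, coordinate and sign the variable
$$Z=\exp\Big\{\pm\tau\sum_{i=1}^mR_j(v_i)-L/2\Big\}\Big/W^\pm_{mj}$$
has mean at most one. There are at most $2pn$ such variables, so with probability at least $1-2/n$ all of them are at most $e^{5L/2}$. For an accepted radius, $W^\pm_{mj}\le e^{4L}$. Since $R$ is affine, the average $\bar v$ of the $v_i$ then satisfies $\tau m|R_j(\bar v)|\le7L$ for all $j$. That is,
$$\|R(\bar v)\|_\infty\le7\sigma(1+\|\tilde v\|+\rho)\lambda.$$

Step 3 (Conclusion). On the events of Steps 1 and 2, the selected radius $\rho$ is at most $\bar\rho$, which gives the first bound. By construction, $\|v_i-\tilde v\|\le\rho$ and $\|v_i-\tilde v\|_1\le\rho^2/\lambda$ for each $i$. Averaging gives the other two bounds.
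\end{proof}

\section{Valid Inference via Balanced One-Step Estimation}

\subsection{The Setting} Let $(w_i)_{i=1}^n$ be i.i.d., and let $\gamma_0=(\alpha_0',\beta_0')'\in\R^p$ solve the $p$ equations
$$\mathrm M(\gamma):=\Ep[g(w,\gamma)]=0.$$
The target is $\alpha_0=B'\gamma_0$, where $B=(I_k,0)'$. Let $G(\gamma)=\partial_{\gamma'}\mathrm M(\gamma)$. The orthogonalization parameter is the $p\times k$ matrix $\mu_0$ that solves $G(\gamma_0)'\mu_0=B$. When $g$ is the negative of a quasi-likelihood score, $-\mu_0'g$ is Neyman's orthogonalized score (CHS, Section 3.1), normalized to be an influence function.

\medskip\noindent\textsc{Condition Z.} \textit{For all $\gamma,\bar\gamma$ within Euclidean distance $\lc$ of $\gamma_0$, all unit vectors $v$ and all $j$:}

\textit{(i) $v'G(\gamma)v\ge\lc$, $\|G(\gamma)\|\le\uC$ and $\|G(\gamma)-G(\bar\gamma)\|\le\uC\|\gamma-\bar\gamma\|$;}

\textit{(ii) $G(\gamma)=\Ep[H(w,\gamma)]$ for a known function $H$ with $\Ep[(H(w,\gamma)'v)_j^2]\le\uC^2$;}

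\textit{(iii) $\Ep[(v'g(w,\gamma_0))^2]\ge\lc$, $\Ep[|v'g(w,\gamma_0)|^{\sq/2}]\le\uC$ and $\Ep[(v'g(w,\gamma)-v'g(w,\gamma_0))^2]\le\uC\|\gamma-\gamma_0\|^2$.}

\medskip
For example, take $g=x\{\Lambda(x'\gamma)-y\}$, where $\Lambda$ has bounded first and second derivatives, as in least squares or logistic regression. Suppose that the residual and all $v'x$ with $\|v\|=1$ have bounded $\sq$-th moments, and that $G(\gamma_0)$ and $\Var(g(w,\gamma_0))$ have eigenvalues bounded away from zero. Then Condition Z holds for suitable constants by H\"older's inequality. It is not required that $\Ep[y\mid x]=\Lambda(x'\gamma_0)$.

\medskip\noindent\textsc{Condition P.} \textit{There are preliminary estimators $\tilde\gamma$ and $\tilde\mu$, computed from $m$ observations, and a sequence $s\ge1$ such that, with probability at least $1-\delta_n$,}
$$\|\tilde\gamma-\gamma_0\|\le\uC\sqrt s\lambda,\qquad\|\tilde\gamma-\gamma_0\|_1\le\uC s\lambda,\qquad\|\tilde\mu\|\le\uC.$$

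The bounds on $\tilde\gamma$ are the usual ones for $\ell_1$-penalized estimators. In their Section 4, CHS impose such bounds on the estimator of the orthogonalization parameter as well. Here $\tilde\mu=0$ is allowed.

\subsection{The Estimator and Its Properties} Fix an integer $K=K_n\ge1$ with $2Km\le n/2$, and put $N=n-2Km$. The choice $K=1$ is enough for inference.

\begin{algorithm}[Balanced One-Step Estimation]\label{a:gen} For $h=1,\dots,K$, take two new blocks.

(1) Compute $\tilde\gamma_h$ and $\tilde\mu_h$ on the first block.

(2) On the second block, for each $l\le k$, run Algorithm \ref{a:bal} from the $l$-th column of $\tilde\mu_h$. Use $\sigma=\uC$, $H_i=H(w_i,\tilde\gamma_h)'$, and $b_i$ equal to the $l$-th column of $B$. Collect the outputs as the columns of $\hat\mu_h$.

\noindent With $\hat\zeta_i=-K^{-1}\sum_h\hat\mu_h'g(w_i,\tilde\gamma_h)$, set
$$\hat\alpha=K^{-1}\sum_hB'\tilde\gamma_h+\EN[\hat\zeta_i],\qquad\hat V=\EN[\hat\zeta_i\hat\zeta_i'].$$
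\end{algorithm}

\begin{proposition}[Valid Inference with a Dense Orthogonalization Parameter]\label{p:gen} Let $\mathbf P_n$ be the set of laws satisfying Conditions Z and P. Suppose $\sqrt n\,s\lambda^2\to0$ and $K\delta_n\to0$, and put $\bar\mu=K^{-1}\sum_h\hat\mu_h$.

(i) We have $\sqrt N(\hat\alpha-\alpha_0)=-\bar\mu'\sqrt N\,\EN[g(w_i,\gamma_0)]+o_\Pr(1)$ and $\|\hat V\|+\|\hat V^{-1}\|\lp1$. For the class $\mathcal R$ of convex Borel subsets of $\R^k$,
\begin{equation}\label{eq:unif}
\sup_{\Pr\in\mathbf P_n}\sup_{A\in\mathcal R}\big|\Pr\big(\sqrt N\,\hat V^{-1/2}(\hat\alpha-\alpha_0)\in A\big)-\Pr(\mathcal N(0,I_k)\in A)\big|\to0.
\end{equation}

(ii) If $K\to\infty$, there are bounded non-random matrices $\mu_n$, depending on the law, such that the expansion in (i) holds with $\mu_n$ in place of $\bar\mu$.

(iii) If $\|\tilde\mu-\mu_0\|\le\delta_n$ with probability at least $1-\delta_n$, the expansion in (i) holds with $\mu_0$ in place of $\bar\mu$.
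\end{proposition}

When $m$ is proportional to $n$, the growth condition is $s\log(pn)=o(\sqrt n)$, and $s$ now refers to $\gamma_0$ alone. With $\mu_0$ unrestricted, the threshold $\sqrt n/\log p$ cannot be improved even in Gaussian linear regression (Cai and Guo, 2017).

For linear regression with unknown design covariance, van de Geer (2019, Section 1.1) left open whether an asymptotically linear estimator exists when $\mu_0$ has no sparse approximation. Part (ii) shows that one does under Condition Z, whenever $(1+\|\gamma_0\|_0)\log(pn)=o(\sqrt n)$. Indeed, Lemma \ref{l:lasso} gives Condition P with $s=\ell_n(1+\|\gamma_0\|_0)$ for any $\ell_n\to\infty$ and a suitable $\delta_n$. It remains to let $\ell_n$, $K$ and $n/(Km)$ diverge slowly enough.

\section{Analysis of the IV Model When Only One Equation Is Sparse}

\subsection{The Model and the Estimator} We observe i.i.d.\ copies of $w=(y,d',x',z')'$. Here $d$ contains $k$ endogenous variables, $x$ contains $p^x$ controls including a constant, and $z$ contains $p^z$ instruments. Put $f=(x',z')'$ and $p=p^x+p^z$. The model is that of CHS, Section 5:
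\begin{equation}\label{eq:iv}
y=d'\alpha_0+x'\beta_0+\varepsilon,\qquad\Ep[f\varepsilon]=0.
\end{equation}
Let $\pi_0'f$ and $\vartheta_0'x$ be the linear projections of $d$ on $f$ and on $x$. We call $(\pi_0,\vartheta_0)$ the first stage and denote its columns by $\pi_{0l}$ and $\vartheta_{0l}$. Define
$$D=\pi_0'f-\vartheta_0'x,\qquad\Gamma=\Ep[DD'],\qquad V_0=\Gamma^{-1}\Ep[\varepsilon^2DD']\Gamma^{-1}.$$
Thus $V_0$ is the asymptotic variance in Proposition 5 of CHS. Linear regression is the special case $z=d$.

\medskip\noindent\textsc{Condition SM.} \textit{(i) $(\Ep[|v'w|^\sq])^{1/\sq}\le\uC\|v\|$ for all $v$. (ii) $\mineig(\Ep[ff'])\ge\lc$ and $\mineig(\Gamma)\ge\lc$.}

\medskip
We measure sparsity with the two functionals
$$\mathsf s(v)=\sum_j\big(|v_j|/\lambda\wedge1\big),\qquad\mathsf t(v)=\sum_j\big(v_j^2\wedge\lambda^2\big).$$
The first is the capped $\ell_1$ index of Zhang and Zhang (2014), and the second governs squared Euclidean estimation error. They satisfy $\mathsf t(v)\le\lambda^2\mathsf s(v)\le\lambda^2\|v\|_0$. Put
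$$s_{\mathrm{out}}=1+\mathsf s(\beta_0),\qquad s_{\mathrm{fs}}=1+\max_l\{\mathsf s(\pi_{0l})\vee\mathsf s(\vartheta_{0l})\},\qquad s=s_{\mathrm{out}}\wedge s_{\mathrm{fs}}.$$

\noindent\textsc{Condition AS.1.} \textit{$s\lambda^2\le\delta_n$ and $\max_l\{\mathsf t(\pi_{0l})\vee\mathsf t(\vartheta_{0l})\}\le\delta_n$.}

\medskip\noindent\textsc{Condition AS.2.} \textit{$\sqrt n\,s\lambda^2\le\delta_n$.}

\medskip
The second half of AS.1 follows from the first when $s=s_{\mathrm{fs}}$. The next condition keeps the variance of the score away from zero.

\medskip\noindent\textsc{Condition V.} \textit{Either (a) $\Var(y\mid d,f)\ge\lc$ a.s., or (b) $\mathsf t(\beta_0)\le\delta_n$ and $\mineig(\Ep[\varepsilon^2DD'])\ge\lc$.}

\medskip
With $\eta=(\pi,\vartheta,\beta,\xi)$, we use the score
\begin{equation}\label{eq:score}
\psi(w,\alpha,\eta)=(d-\vartheta'x)(y-d'\alpha-x'\beta)-(d-\pi'f)(y-d'\alpha-f'\xi).
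\end{equation}
The true value of the new parameter $\xi$ is $\xi_0=(\beta_0',0')'$, and $\psi(w,\alpha_0,\eta_0)=D\varepsilon$, as for the score of CHS. We do not impose the known zeros in $\xi_0$. When $\beta_0$ cannot be estimated, the fitted residual must also be balanced against the instruments, and the extra coefficients make this possible.

The \emph{balanced Lasso} runs a Lasso on one block and corrects it by Algorithm \ref{a:bal} on a second block. Appendix A gives the details. Its two tuning constants are fixed and sufficiently large, depending only on $(\lc,\uC,\sq,k)$.

\begin{algorithm}[Balanced IV Estimation]\label{a:iv} Take five blocks of size $m\le n/10$, and put $N=n-5m$.

(1) On blocks 1 and 2, regress each component of $d$ on $f$ and on $x$ by the balanced Lasso. This gives $\hat\pi$, $\hat\vartheta$ and $\hat D=\hat\pi'f-\hat\vartheta'x$.

(2) On block 3, compute $\tilde\alpha=(\Em[\hat Dd'])^{-1}\Em[\hat Dy]$.

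(3) On blocks 4 and 5, regress $y-d'\tilde\alpha$ on $x$ and on $f$ by the balanced Lasso. This gives $\hat\beta$ and $\hat\xi$.

(4) Let $\hat\alpha$ solve $\EN[\psi(w,\alpha,\hat\eta)]=0$. With $\hat\Gamma=\EN[\hat Dd']$, set
$$\hat V=\hat\Gamma^{-1}\,\EN[\psi(w,\hat\alpha,\hat\eta)\psi(w,\hat\alpha,\hat\eta)']\,(\hat\Gamma')^{-1}.$$
\end{algorithm}

\subsection{Valid Inference} The following is our main result for the IV model.

\begin{proposition}[Valid Inference When Either Equation Is Sparse]\label{p:iv} Assume (\ref{eq:iv}) and Conditions SM and AS.1.

(i) We have $\|\hat\alpha-\alpha_0\|\lp n^{-1/2}+s\lambda^2$.

(ii) Let $\mathbf P_n$ be the set of laws that also satisfy Conditions AS.2 and V. Then $\|\hat V\|+\|\hat V^{-1}\|\lp1$ and (\ref{eq:unif}) holds. In particular, if $c(1-a)$ is the $(1-a)$-quantile of $\chi^2(k)$, the set
$$\mathsf{CR}_{1-a}=\{\alpha:N(\hat\alpha-\alpha)'\hat V^{-1}(\hat\alpha-\alpha)\le c(1-a)\}$$
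satisfies $\sup_{\Pr\in\mathbf P_n}|\Pr(\alpha_0\in\mathsf{CR}_{1-a})-(1-a)|\to0$.

(iii) Suppose in addition that $\mathsf t(\beta_0)\le\delta_n$, which is automatic if $s=s_{\mathrm{out}}$. Then
$$\sqrt N(\hat\alpha-\alpha_0)=\Gamma^{-1}\sqrt N\,\EN[D\varepsilon]+o_\Pr(1),\qquad\hat V-V_0\tp0.$$
\end{proposition}

Sample splitting need not increase the asymptotic variance. Suppose the conditions hold with $\sqrt{L/n}$ in place of $\lambda$, and take $m=\lceil\delta_n^{1/2}n\rceil$. This does not increase $\mathsf s(\cdot)$, and it multiplies $\lambda^2$ and $\mathsf t(\cdot)$ by at most $\delta_n^{-1/2}$. The conditions therefore hold with $\delta_n^{1/2}$ in place of $\delta_n$, and $N/n\to1$.

To compare with CHS, suppose that the sorted absolute entries of $v$ are $O(j^{-\mathsf a})$. Then $\mathsf s(v)\lesssim\lambda^{-1/\mathsf a}$ if $\mathsf a>1$, and $\mathsf t(v)\lesssim\lambda^{2-1/\mathsf a}$ if $\mathsf a>1/2$. CHS require $\mathsf a>1$ for every nuisance vector, and their sparsity conditions imply ours for a suitable $\delta_n$. When $p$ grows polynomially in $n$, Proposition \ref{p:iv} gives the same variance $V_0$ if one of the outcome equation and the first stage has $\mathsf a>1$ and the other has $\mathsf a>1/2$. If the first stage has $\mathsf a>1$, inference remains valid under V(a) with no decay in $\beta_0$ at all.

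The improvement on the product condition is also polynomial. Take $s_{\mathrm{out}}=n^{0.4}$ and $s_{\mathrm{fs}}=n^{0.9}$. Up to logarithms, the bias bound from cross-fitting is $n^{-0.35}$, whereas ours is $n^{-0.6}$.

\subsection{Necessity of the Sparsity Conditions} We now show that the rate in part (i) is optimal and that some condition on the first stage is needed.

\begin{proposition}[Lower Bounds]\label{p:low} Let $k=1$, and let $\lc$ be small enough and $\uC$ large enough given $\sq$. Let $\mathbf Q_n$ be the set of laws satisfying (\ref{eq:iv}), SM and V(a). Infima below are over all estimators.

(i) Fix $\epsilon\in(0,1/2)$ and let $p^z=1$. For positive integers $s_\beta,s_\pi,s_\vartheta$, let $\mathbf Q_n^1\subset\mathbf Q_n$ be defined by $\|\beta_0\|_0\le s_\beta$, $\|\pi_0\|_0\le s_\pi$ and $\|\vartheta_0\|_0\le s_\vartheta$. Put $\bar s=s_\beta\wedge(s_\pi\vee s_\vartheta)$. If $2\le\bar s\le p^{1/2-\epsilon}$, $p\ge n^\epsilon$ and $\bar s\log p=o(n)$, then for some $c>0$
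$$\liminf_{n\to\infty}\ \inf_{\check\alpha}\sup_{\Pr\in\mathbf Q^1_n}\Pr\Big(|\check\alpha-\alpha_0|\ge c\Big\{\frac1{\sqrt n}+\frac{\bar s\log(pn)}n\Big\}\Big)\ge\frac14.$$

(ii) Let $x=1$ and $p^z/n^2\to\infty$, and let $\mathbf Q_n^2\subset\mathbf Q_n$ be defined by $\beta_0=0$. Then
$$\liminf_{n\to\infty}\ \inf_{\check\alpha}\sup_{\Pr\in\mathbf Q_n^2}\Pr(|\check\alpha-\alpha_0|\ge1/2)\ge1/2.$$
\end{proposition}

If $(s_\pi\vee s_\vartheta)\log(pn)=o(n)$, Algorithm \ref{a:iv} with $m=\lfloor n/10\rfloor$ attains the bound in (i) without knowing any of the three indices. Part (ii) also explains why Section 3 asks for a positive definite Jacobian. In that example the moment conditions are overidentified and their Jacobian has singular values bounded away from zero, yet no estimator is uniformly consistent.

\section{Overview of Related Literature}

Inference based on orthogonal equations or one-step corrections was developed by Belloni et al.\ (2012), Belloni, Chernozhukov and Hansen (2014), Zhang and Zhang (2014) and van de Geer et al.\ (2014), and was put in general form by CHS. The results of Ning and Liu (2017) for general likelihoods and of B\"uhlmann and van de Geer (2015) for misspecified linear models use a sparse orthogonalization parameter. So does the treatment of misspecification with heavy tails in Voltarelli and Oliveira (2026), under weaker eigenvalue conditions than ours. Chernozhukov, Newey and Singh (2022) allow one parameter to be dense but control its $\ell_1$ norm. Xia, Nan and Li (2023) avoid sparsity by inverting the sample Hessian, which requires $p<n$. It is known that approximate orthogonality in the maximum norm is enough for inference; see Chernozhukov et al.\ (2018) and van de Geer (2019). Our contribution is to attain it in the population when the solution has no structure.

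The closest results are those that need only one sparse parameter. Javanmard and Montanari (2014) and Athey, Imbens and Wager (2018) use a sparse outcome regression, and Wang and Shah (2024) use a sparse propensity score. Javanmard and Montanari (2018), Bellec and Zhang (2022) and Bradic, Fan and Zhu (2022) study Gaussian designs. Bradic et al.\ (2025) characterize root-$n$ estimability of a regression slope when both nuisance functions are approximately sparse. Liu, Wang and Wang (2023) adapt to whichever nuisance function is sparse, for treatment effects, local treatment effects and the partially linear model, and they leave efficiency open. Gu et al.\ (2026) and Gu (2026) improve on the product rate for the partially linear model with general learners. A condition on the smaller sparsity index is therefore not new in itself. These papers work with conditional mean or distributional restrictions, whereas Propositions \ref{p:gen} and \ref{p:iv} define the parameters through unconditional moment conditions only. In a different direction, Chetverikov, S{\o}rensen and Tsyvinski (2026) reduce second-order bias in linear regression using further structure on the inverse Gram matrix. We do not cover their results.

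Algorithm \ref{a:bal} borrows its outline from online learning. Playing multiplicative weights against a response that satisfies one weighted inequality goes back to Blackwell (1956) and Freund and Schapire (1999). Balance is called multiaccuracy by H\'ebert-Johnson et al.\ (2018), and conversion of online procedures is an established route to sample complexity bounds in that literature; see Collina et al.\ (2026). Angelopoulos, Jordan and Tibshirani (2025) study the related goal of making average gradients small. Multiaccurate predictors are usually allowed to be nonlinear in the regressors, and a nonlinear function of the instruments is not a valid instrument under (\ref{eq:iv}). To our knowledge, the response in step (1) of Algorithm \ref{a:bal} is new. It stays linear, controls both norms of the correction, and applies to a general positive definite Jacobian.

The analysis of the Lasso in Appendix A combines data-dependent penalty loadings, as in Belloni et al.\ (2012), with the results of Oliveira (2016). The proof of Proposition \ref{p:low} adapts to the IV model the mixture argument of Ren et al.\ (2015) and Cai and Guo (2017).

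\appendix

\section{The Balanced Lasso Estimator}

Consider a response $Y$ and a vector $X$ of at most $p$ regressors, with $\Sigma=\Ep[XX']$. Suppose that, for a constant $C_1\ge1$ and all $v$,
\begin{equation}\label{eq:reg}
(\Ep[|Y|^\sq])^{1/\sq}\le C_1,\qquad(\Ep[|X'v|^\sq])^{1/\sq}\le C_1\|v\|,\qquad\mineig(\Sigma)\ge\lc.
\end{equation}
The projection coefficient $v_0=\Sigma^{-1}\Ep[XY]$ then satisfies $\|v_0\|\le C_1/\sqrt\lc$. On the first block, define
$$\omega_j=1+(\Em[X_j^4])^{1/4},\qquad\|v\|_\omega=\sum_j\omega_j|v_j|,\qquad\|v\|_m^2=\Em[(X'v)^2],$$
and compute
$$\tilde v\in\arg\min_v\ \Em[(Y-X'v)^2]+2A\lambda\|v\|_\omega.$$
On the second block, run Algorithm \ref{a:bal} from $\tilde v$ with $b_i=X_iY_i$ and $H_i=X_iX_i'$. The output $\hat v$ is the balanced Lasso. The constants $A$ and $\sigma$ are fixed, with $\sigma\ge C_1^2$ and $A$ large enough given $(C_1,\lc)$.

\begin{lemma}[Performance of the Balanced Lasso]\label{l:lasso} Assume (\ref{eq:reg}) and $\lambda\to0$.

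(i) $\|\hat v\|\lp1$ and $\|\Sigma(\hat v-v_0)\|_\infty\lp\lambda$.

(ii) Let $v^*$ be non-random with $T^2:=\lambda^2(1+\mathsf s(v^*))+\|v^*-v_0\|^2\lesssim1$. Then $\|\hat v-v^*\|\lp T$ and $\|\hat v-v^*\|_1\lp T^2/\lambda$.

(iii) For any bounded non-random $v$, $\|\hat v-v\|^2\lp\lambda^2+\mathsf t(v)+\|v-v_0\|^2$.
\end{lemma}

\begin{proof}
Step 1 (The penalty dominates the score). Let $e=Y-X'v_0$. Then $\Ep[Xe]=0$, and $\Ep[|e|^\sq]$ and $\max_j\Ep[X_j^2e^2]$ are bounded. Since $\sq>4$, $\Em[e^4]\le\Ep[e^4]+1$ wp $\to1$. By the Cauchy--Schwarz inequality, $(\Em[X_j^2e^2])^{1/2}\le\omega_j(\Em[e^4])^{1/4}$. Lemma \ref{l:sn} with $u=2\sqrt L$ and a union bound now show that, for $A$ large enough, wp $\to1$,
$$|\Em[X_je]|\le A\lambda\omega_j/2\quad\text{for all }j.$$

Step 2 (The Lasso). Put $\Delta=\tilde v-v^*$, $Q=\|\Delta\|_m^2+\lambda\|\Delta\|_\omega$ and $S=\{j:|v_j^*|>\lambda\}$. Then $|S|\le\mathsf s(v^*)$ and $\|v^*_{S^c}\|_1\le\lambda\mathsf s(v^*)$, so
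\begin{equation}\label{eq:l1}
\|v^*\|_1\le\sqrt{\mathsf s(v^*)}\,\|v^*\|+\lambda\mathsf s(v^*).
\end{equation}
As $\max_j\Ep[\omega_j^2]\lesssim1$, Markov's inequality gives
\begin{equation}\label{eq:markov}
\lambda^2\sum_{j\in S}\omega_j^2+\lambda\|v^*_{S^c}\|_\omega+\|v^*-v_0\|_m^2\lp T^2,\qquad\|v^*\|_m+\lambda\|v^*\|_\omega\lp1.
\end{equation}
Comparing the criterion at $\tilde v$ and at $0$ gives $\|\tilde v\|_m+\lambda\|\tilde v\|_\omega\lp1$. Hence $Q\lp1$, and Lemma \ref{l:gram} yields
\begin{equation}\label{eq:DQ}
\|\Delta\|^2\lp Q+Q^2\lp Q.
\end{equation}
Next compare the criterion at $\tilde v$ and at $v^*$. On the event of Step 1,
$$\|\tilde v-v_0\|_m^2\le\|v^*-v_0\|_m^2+A\lambda\|\Delta\|_\omega+2A\lambda(\|v^*\|_\omega-\|\tilde v\|_\omega).$$
Since $\|v^*\|_\omega-\|\tilde v\|_\omega\le2\|\Delta_S\|_\omega+2\|v^*_{S^c}\|_\omega-\|\Delta\|_\omega$, this implies
$$\|\tilde v-v_0\|_m^2+A\lambda\|\Delta\|_\omega\le\|v^*-v_0\|_m^2+4A\lambda\|v^*_{S^c}\|_\omega+4A\lambda\Big(\sum_{j\in S}\omega_j^2\Big)^{1/2}\|\Delta\|.$$
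Also $\|\Delta\|_m^2\le2\|\tilde v-v_0\|_m^2+2\|v^*-v_0\|_m^2$. By (\ref{eq:markov}) and (\ref{eq:DQ}), $Q\lp T^2+T\sqrt Q$, and so $Q\lp T^2$. As $\omega_j\ge1$, we obtain $\|\Delta\|\lp T$ and $\|\Delta\|_1\lp T^2/\lambda$.

Step 3 (Balancing). Condition (\ref{eq:B}) holds by the Cauchy--Schwarz inequality, with $R(v)=\Sigma(v_0-v)$. By Step 2, $\|R(\tilde v)\|\lp T$. Apply Proposition \ref{p:bal} conditionally on the first block. Since $\bar\rho\lp T$, its last two bounds give (ii). The choice $v^*=0$ is admissible and shows that $\|\tilde v\|+\bar\rho\lp1$, which gives (i). For (iii), apply (ii) with $v^*_j=v_j1\{|v_j|>\lambda\}$, for which $\lambda^2\mathsf s(v^*)+\|v^*-v\|^2=\mathsf t(v)\le\|v\|^2$.
\end{proof}

The lemma holds along every sequence of laws and vectors that satisfies its conditions. Its bounds are therefore uniform, and we may apply them conditionally on independent data.

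\section{Proofs}

\subsection{Proof of Proposition \ref{p:gen}}
Step 1 (Balance). For large $n$, $\uC\sqrt s\lambda\le\lc$. Fix $h$, and condition on a first block for which the bounds in Condition P hold. By Condition Z, (\ref{eq:B}) holds with $J=G(\tilde\gamma_h)'$ and $\sigma=\uC$, and each starting residual has norm at most $1+\uC^2$. By Proposition \ref{p:bal} and a union bound, there is an event of probability at least $1-K(\delta_n+4k/n)$ on which the bounds in Condition P hold for all $h$ and
\begin{equation}\label{eq:good}
\max_h\|\hat\mu_h\|\le C_2,\qquad\max_h\|B-G(\tilde\gamma_h)'\hat\mu_h\|_\infty\le C_2\lambda
\end{equation}
for a constant $C_2$. This probability tends to one, because $K\delta_n\to0$ and $K/n\le1/m\le\lambda^2\to0$. The event depends only on the training blocks, and we work on it below.

Step 2 (Expansion). Put $\Delta_h=\tilde\gamma_h-\gamma_0$. Then
\begin{align*}
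&B'\tilde\gamma_h-\hat\mu_h'\EN[g(w,\tilde\gamma_h)]-\alpha_0+\hat\mu_h'\EN[g(w,\gamma_0)]\\
&\qquad=\{B-G(\tilde\gamma_h)'\hat\mu_h\}'\Delta_h-\hat\mu_h'\{\mathrm M(\tilde\gamma_h)-G(\tilde\gamma_h)\Delta_h\}-\hat\mu_h'(\EN-\Es)[g(w,\tilde\gamma_h)-g(w,\gamma_0)].
\end{align*}
The first term is $O(\lambda\|\Delta_h\|_1)=O(s\lambda^2)$ by (\ref{eq:good}). The second is $O(\|\Delta_h\|^2)=O(s\lambda^2)$, because $\mathrm M(\gamma_0)=0$ and $G$ is Lipschitz. By Z(iii), the third has conditional root mean square $O(\sqrt s\lambda/\sqrt N)=O(s\lambda^2)$. These bounds are uniform in $h$. Averaging over $h$ and using $\sqrt n\,s\lambda^2\to0$ gives the expansion in (i).

Step 3 (Normality). By (\ref{eq:good}) and the Lipschitz condition, $B'G(\gamma_0)'\bar\mu=I_k+O(\sqrt s\lambda)$. So the smallest singular value of $\bar\mu$ is at least $(1-o(1))/\uC$. Put $\zeta_i=-\bar\mu'g(w_i,\gamma_0)$. Given the training blocks, $\zeta_i$ has mean zero and a bounded moment of order $\sq/2$, and its variance $V$ has eigenvalues bounded away from zero. Moreover $\Es[\|\hat\zeta_i-\zeta_i\|^2]\lesssim s\lambda^2\to0$, so $\hat V-\EN[\zeta_i\zeta_i']\tp0$. Lemma \ref{l:clt} gives $\hat V-V\tp0$ and $\sqrt N\hat V^{-1/2}(\hat\alpha-\alpha_0)\leadsto\mathcal N(0,I_k)$. Weak convergence to $\mathcal N(0,I_k)$ is uniform over convex sets (CHS, Lemma 8). As the sequence of laws was arbitrary, (\ref{eq:unif}) follows.

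Step 4 (Parts (ii) and (iii)). Suppose $\|\bar\mu-\mu\|\tp0$ for a non-random $\mu$. The conditional Chebyshev inequality then shows that $\mu$ can replace $\bar\mu$ in the expansion.

For (ii), the matrices $\hat\mu_h1\{\|\hat\mu_h\|\le C_2\}$ are i.i.d., with squared Frobenius norm at most $kC_2^2$. Let $\mu_n$ be their mean. Their average equals $\bar\mu$ wp $\to1$, and its expected squared Frobenius distance from $\mu_n$ is at most $kC_2^2/K\to0$.

For (iii), note that $\|\mu_0\|\le1/\lc$. Hence, wp $\to1$, $\max_h\|B-G(\tilde\gamma_h)'\tilde\mu_h\|\lesssim\delta_n+\sqrt s\lambda$. The second bound of Proposition \ref{p:bal} gives $\max_h\|\hat\mu_h-\mu_0\|\lesssim\delta_n+\sqrt s\lambda\to0$. \qed

\subsection{Proof of Proposition \ref{p:iv}}
Put $r=\sqrt s\lambda\to0$, $\Sigma_x=\Ep[xx']$ and $\Sigma_f=\Ep[ff']$. By passing to subsequences, we may assume that either $s=s_{\mathrm{out}}$ for all $n$ (Case O) or $s=s_{\mathrm{fs}}$ for all $n$ (Case F). The definitions give
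$$\Ep[Dx']=0,\qquad\Ep[D\varepsilon]=0,\qquad\Ep[Dd']=\Gamma.$$
By Condition SM, the norms of $\pi_0$, $\vartheta_0$, $\alpha_0=\Gamma^{-1}\Ep[Dy]$ and $\beta_0$ are bounded by constants that depend only on $(\lc,\uC,k)$.

Step 1 (First stage). Let $\Delta_\pi=\hat\pi-\pi_0$ and $\Delta_\vartheta=\hat\vartheta-\vartheta_0$. Parts (i) and (iii) of Lemma \ref{l:lasso} and Condition AS.1 give
\begin{equation}\label{eq:fs}
\|\Sigma_f\Delta_\pi\|_\infty+\|\Sigma_x\Delta_\vartheta\|_\infty\lp\lambda,\qquad\|\Delta_\pi\|+\|\Delta_\vartheta\|\tp0.
\end{equation}
In Case F, part (ii) with $v^*=v_0$ also gives
\begin{equation}\label{eq:fsF}
\|\Delta_\pi\|+\|\Delta_\vartheta\|\lp r,\qquad\|\Delta_\pi\|_1+\|\Delta_\vartheta\|_1\lp r^2/\lambda.
\end{equation}
By (\ref{eq:fs}), $\Es[\hat Dd']$ and $\Es[\hat D\hat D']$ equal $\Gamma+o_\Pr(1)$. By the conditional Chebyshev inequality, so do $\hat\Gamma$ and the average $\Em[\hat Dd']$ over block 3.

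Step 2 (Preliminary estimator). On block 3, wp $\to1$,
$$\tilde\alpha-\alpha_0=(\Em[\hat Dd'])^{-1}\Em[\hat D(x'\beta_0+\varepsilon)].$$
Since $\hat D$ is linear in $f$, $\Es[\hat D\varepsilon]=0$. The last average is therefore $\Es[\hat Dx']\beta_0+O_\Pr(m^{-1/2})$, where
$$\Es[x\hat D']=\Ep[xf']\Delta_\pi-\Sigma_x\Delta_\vartheta.$$
In Case F, this matrix has operator norm $O_\Pr(r)$ by (\ref{eq:fsF}). In Case O, its entries are $O_\Pr(\lambda)$ uniformly by (\ref{eq:fs}), because $x$ is a subvector of $f$, and $\lambda\|\beta_0\|_1\lesssim r+r^2$ by (\ref{eq:l1}). Since $m^{-1/2}\le r$, in both cases
$$a:=\alpha_0-\tilde\alpha\quad\text{satisfies}\quad\|a\|\lp r.$$

Step 3 (Outcome equation). Condition on blocks 1--3 and on the event $\|a\|\le1$, which holds wp $\to1$. Then $Y=y-d'\tilde\alpha$ satisfies (\ref{eq:reg}) with a fixed $C_1$. Its projection coefficients on $x$ and on $f$ are $\beta_0+\vartheta_0a$ and $\xi_0+\pi_0a$. Let $\Delta_\beta=\hat\beta-\beta_0$ and $\Delta_\xi=\hat\xi-\xi_0$. Parts (i) and (iii) of Lemma \ref{l:lasso} give
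\begin{gather}
\|\Sigma_x(\Delta_\beta-\vartheta_0a)\|_\infty+\|\Sigma_f(\Delta_\xi-\pi_0a)\|_\infty\lp\lambda,\label{eq:ob}\\
\|\Delta_\beta\|^2+\|\Delta_\xi\|^2\lp r^2+\mathsf t(\beta_0)\lesssim1.\label{eq:oc}
\end{gather}
In Case O, part (ii) with $v^*=\beta_0$ and $v^*=\xi_0$ also gives
\begin{equation}\label{eq:oO}
\|\Delta_\beta\|_1+\|\Delta_\xi\|_1\lp r^2/\lambda.
\end{equation}

Step 4 (Bias). Put $\zeta=\psi(w,\alpha_0,\hat\eta)$, so that
$$\zeta=(d-\vartheta_0'x-\Delta_\vartheta'x)(\varepsilon-x'\Delta_\beta)-(d-\pi_0'f-\Delta_\pi'f)(\varepsilon-f'\Delta_\xi).$$
The residual $d-\vartheta_0'x$ is orthogonal to $x$. Both $d-\pi_0'f$ and $\varepsilon$ are orthogonal to $f$, and $\Ep[D\varepsilon]=0$. Hence
$$\Es[\zeta]=\Delta_\vartheta'\Sigma_x\Delta_\beta-\Delta_\pi'\Sigma_f\Delta_\xi.$$
In Case O, (\ref{eq:fs}) and (\ref{eq:oO}) give
$$\|\Delta_\vartheta'\Sigma_x\Delta_\beta\|\lesssim\|\Sigma_x\Delta_\vartheta\|_\infty\|\Delta_\beta\|_1\lp r^2.$$
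In Case F, (\ref{eq:fsF}), (\ref{eq:ob}) and Step 2 give
$$\|\Delta_\vartheta'\Sigma_x\Delta_\beta\|\lesssim\|\Delta_\vartheta\|_1\|\Sigma_x(\Delta_\beta-\vartheta_0a)\|_\infty+\|\Delta_\vartheta\|\,\|a\|\lp r^2.$$
The same displays bound $\Delta_\pi'\Sigma_f\Delta_\xi$ in the same way. Thus $\|\Es[\zeta]\|\lp s\lambda^2$ in both cases.

Step 5 (Conclusion). The score is affine in $\alpha$, with derivative $-\hat Dd'$ at $\hat\eta$. So, wp $\to1$,
$$\hat\alpha-\alpha_0=\hat\Gamma^{-1}\EN[\zeta].$$
Each component of $\zeta$ is a difference of two products of linear forms in $w$, with coefficient vectors of norm $O_\Pr(1)$. By SM(i), $\Es[\|\zeta\|^{\sq/2}]\lp1$. Step 4 and the conditional Chebyshev inequality give (i).

If $\mathsf t(\beta_0)\le\delta_n$, then (\ref{eq:fs}), (\ref{eq:oc}) and SM(i) give
\begin{equation}\label{eq:L2}
\Es[\|\zeta-D\varepsilon\|^2]\tp0.
\end{equation}
Let $\Omega$ be the variance of $\zeta$ given the training blocks. Under V(b), $\|\Omega^{-1}\|\lp1$ by (\ref{eq:L2}). Under V(a), note that $\zeta-\hat Dy$ is a function of $(d,f)$. Hence $\Omega-\lc\,\Es[\hat D\hat D']$ is positive semidefinite, and again $\|\Omega^{-1}\|\lp1$.

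Under AS.2, $\sqrt N\,\Es[\zeta]\tp0$, so Lemma \ref{l:clt} applies to $\Gamma^{-1}\zeta$. Moreover,
$$\EN[\|\psi(w,\hat\alpha,\hat\eta)-\zeta\|^2]\le\EN[\|\hat Dd'\|^2]\,\|\hat\alpha-\alpha_0\|^2\tp0.$$
Therefore $\hat V-\Gamma^{-1}\Omega\Gamma^{-1}\tp0$ and $\sqrt N\hat V^{-1/2}(\hat\alpha-\alpha_0)\leadsto\mathcal N(0,I_k)$. Part (ii) follows as in Step 3 of the previous proof. Finally, (\ref{eq:L2}) implies $\sqrt N(\EN-\Es)[\zeta-D\varepsilon]\tp0$ and $\Omega-\Ep[\varepsilon^2DD']\tp0$, which gives (iii). \qed

\subsection{Proof of Proposition \ref{p:low}}
We use the laws $P_{v,a}$ of the vector $(U,e)$ in Lemma \ref{l:mix}. Their covariance matrices have eigenvalues in $[1-2^{-1/2},1+2^{-1/2}]$, and $\Gamma\ge1/4$ in each construction below. Hence all the laws we construct lie in $\mathbf Q_n$. We also use Le Cam's bound: if two mixtures of laws of the sample have values of $\alpha_0$ at least $2\delta$ apart and total variation distance $\kappa$, then every estimator has error at least $\delta$ with probability at least $(1-\kappa)/2$ under one of the laws.

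(i) Let $U\in\R^{p-2}$, and set $x=(1,U')'$, $z=e_1$, $d=e_1+e_2$ and $y=e_3$. All coefficients on the constant are zero, and we omit them. When $v=0$, we have $\alpha_0=0$, $\beta_0=\vartheta_0=0$ and $\pi_0=(0',1)'$.

For the alternative, let $v$ equal $\{\epsilon\log p/(6n)\}^{1/2}$ on a uniformly chosen set of $\bar s-1$ coordinates, and zero elsewhere. Then $t=\|v\|^2$ is of exact order $\bar s\log(pn)/n$ and tends to zero. Take $a=(1,0,1)'$ if $s_\vartheta\ge\bar s$. Otherwise $s_\pi\ge\bar s$, and we take $a=(1,-1,1)'$. Solving the moment equations gives
$$\begin{array}{lllll}
a=(1,0,1)':&\alpha_0=-t/(1-t),&\beta_0=v/(1-t),&\vartheta_0=v,&\pi_0=(0',1)';\\[2pt]
a=(1,-1,1)':&\alpha_0=-t,&\beta_0=v,&\vartheta_0=0,&\pi_0=(-v',1)'/(1-t).
\end{array}$$
In both cases the laws belong to $\mathbf Q^1_n$ for large $n$, and $|\alpha_0|\ge t$.

Let $O$ be the size of the overlap of two independent supports. By Hoeffding (1963, Theorem 4), its moment generating function is at most that of the corresponding binomial variable. As $\|a\|^2\le3$, Lemma \ref{l:mix} gives
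$$1+\chi^2\le\Ep[p^{\epsilon O}]\le\exp\{\bar s^2p^\epsilon/(p-2)\}\to1.$$
So the total variation distance tends to zero, and we obtain the lower bound $t/2$.

For the term $n^{-1/2}$, keep $v=0$ and compare $y=e_3$ with $y=e_3+d/(2\sqrt n)$. The Kullback--Leibler divergence between the two samples is $1/4$, so $\kappa\le1/2$ by Pinsker's inequality. The larger of the two lower bounds is at least their average, which proves (i).

(ii) Set $z=U\in\R^{p^z}$, $d=e_1$ and $y=e_3$. Let the entries of $v$ be independent random signs times $1/(2\sqrt{p^z})$. Then $\Gamma=1/4$ and $\beta_0=0$. We have $\alpha_0=0$ for $a=(1,0,0)'$ and $\alpha_0=1$ for $a=(1,0,1)'$. For either choice, Lemma \ref{l:mix} gives $1+\chi^2\le\Ep[e^{n|S|}]$, where $S$ is the average of $p^z$ independent signs. Now $nS\tp0$ and $\Ep[e^{2n|S|}]\le2e^{2n^2/p^z}$ is bounded, so $\Ep[e^{n|S|}]\to1$. Both mixtures thus approach the same law in total variation, and (ii) follows. \qed

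\section{Key Tools}

The four lemmas in this section are standard. We record them in the forms used above.

\begin{lemma}[A Self-Normalized Tail Bound]\label{l:sn} Let $(X_i)_{i=1}^m$ be i.i.d.\ scalars with mean zero and variance at most $\nu^2$. For $u\ge1$,
$$\Pr\big(\sqrt m\,|\Em[X]|>u\{(\Em[X^2])^{1/2}+4\nu\}\big)\le4e^{-u^2/2}.$$
\end{lemma}

\begin{proof}
Let $(\bar X_i)$ be an independent copy. With probability at least $1/2$, both $\sqrt m|\Em[\bar X]|\le2\nu$ and $\Em[\bar X^2]\le4\nu^2$. If this event and the event in the lemma both occur, then $\sqrt m|\Em[X-\bar X]|>u(\Em[(X-\bar X)^2])^{1/2}$. The differences are symmetric, so Hoeffding's inequality for random signs bounds the probability of the last event by $2e^{-u^2/2}$.
\end{proof}

\begin{lemma}[A Lower Bound for the Sample Gram Matrix]\label{l:gram} Assume (\ref{eq:reg}) and $\lambda\to0$. There is a constant $C_3$ such that, wp $\to1$, $\|v\|^2\le C_3(\|v\|_m^2+\lambda^2\|v\|_\omega^2)$ for all $v$.
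\end{lemma}

\begin{proof}
We use the following consequence of Oliveira (2016, Theorem 1.1). Let $X\in\R^l$ satisfy $\Ep[(X'v)^4]\le h^2(\Ep[(X'v)^2])^2$ for all $v$, and let $m\ge A_1h^2\{l+\log(2/\delta)\}$, where $A_1$ is an absolute constant. Then, with probability at least $1-\delta$, $\Em[(X'v)^2]\ge\Ep[(X'v)^2]/2$ for all $v$.

Take $l=\lfloor c_1/\lambda^2\rfloor$ for a small constant $c_1$, and $\delta=(pn)^{-l}$. Let $F=\Em[XX']-(\lc/2)I$. A union bound over at most $p^l$ supports shows that, wp $\to1$, $u'Fu\ge0$ whenever $\|u\|_0\le l$.

We pass to general $v\ne0$ by the transfer argument of the same paper. Let $u$ be the average of $l$ independent vectors, each equal to $\mathrm{sign}(v_j)\|v\|_\omega/\omega_j$ times the $j$-th unit vector with probability $\omega_j|v_j|/\|v\|_\omega$. Each has mean $v$, and $F_{jj}\le\omega_j^2$. Taking expectations over $u$ alone,
$$0\le\Ep_u[u'Fu]\le(1-1/l)\,v'Fv+\|v\|_\omega^2/l.$$
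Thus $(\lc/2)\|v\|^2\le\|v\|_m^2+\|v\|_\omega^2/(l-1)$.
\end{proof}

\begin{lemma}[A Conditional Central Limit Theorem]\label{l:clt} Given the training blocks, let $(\zeta_i)_{i=1}^N$ be i.i.d.\ in $\R^k$ with variance $V$. Suppose $\Es[\|\zeta\|^{\sq/2}]+\|V^{-1}\|\lp1$ and $\sqrt N\,\Es[\zeta]\tp0$. Then $\sqrt N\,V^{-1/2}\EN[\zeta]\leadsto\mathcal N(0,I_k)$ and $\EN[\zeta\zeta']-V\tp0$.
\end{lemma}

\begin{proof}
Fix $M$ and consider the event $\Es[\|\zeta\|^{\sq/2}]+\|V^{-1}\|\le M$. Since $\sq/2>2$, Lyapunov's theorem for $\zeta_i-\Es[\zeta]$ and the weak law of large numbers for $\zeta_i\zeta_i'$ hold conditionally, uniformly on this event. Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{lemma}[Divergence of a Gaussian Mixture]\label{l:mix} For $a\in\R^3$ and a vector $v$ with $\|a\|^2\|v\|^2\le1/2$, let $P_{v,a}$ be the centered Gaussian law of $(U,e)$ with $\Var(U)=I$, $\Var(e)=I_3$ and $\Ep[Ue']=va'$. Let $v$ and $\bar v$ be independent draws from a prior on such vectors. The chi-square divergence of the mixture of the laws $P_{v,a}^{\otimes n}$ from the standard Gaussian law satisfies
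$$1+\chi^2=\Ep[(1-\|a\|^2v'\bar v)^{-n}]\le\Ep[\exp(2n\|a\|^2|v'\bar v|)].$$
\end{lemma}

\begin{proof}
Write the two covariance matrices as $I+F$ and $I+\bar F$, where $\|F\|,\|\bar F\|<1$. By Gaussian integration, the product of the two likelihood ratios for one observation has mean $\det(I-F\bar F)^{-1/2}$ under the standard Gaussian law. The matrix $F\bar F$ is block diagonal, with blocks $\|a\|^2v\bar v'$ and $(v'\bar v)aa'$. So the determinant equals $(1-\|a\|^2v'\bar v)^2$, which gives the identity. The inequality follows from $(1-x)^{-1}\le e^{2|x|}$ for $|x|\le1/2$.
\end{proof}

\section*{References}
\begingroup\footnotesize
\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Angelopoulos, A., M. Jordan and R. Tibshirani (2025). Gradient equilibrium in online learning: theory and applications. arXiv:2501.08330.

Athey, S., G. Imbens and S. Wager (2018). Approximate residual balancing. \emph{J. R. Stat. Soc. B} 80.

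Bellec, P. and C.-H. Zhang (2022). De-biasing the lasso with degrees-of-freedom adjustment. \emph{Bernoulli} 28.

Belloni, A., D. Chen, V. Chernozhukov and C. Hansen (2012). Sparse models and methods for optimal instruments with an application to eminent domain. \emph{Econometrica} 80.

Belloni, A., V. Chernozhukov and C. Hansen (2014). Inference on treatment effects after selection among high-dimensional controls. \emph{Rev. Econ. Stud.} 81.

Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.} 6.

Bradic, J., V. Chernozhukov, W. Newey and Y. Zhu (2025). Minimax semiparametric learning with approximate sparsity. arXiv:1912.12213, version of July 2025.

Bradic, J., J. Fan and Y. Zhu (2022). Testability of high-dimensional linear models with nonsparse structures. \emph{Ann. Statist.} 50.

B\"uhlmann, P. and S. van de Geer (2015). High-dimensional inference in misspecified linear models. \emph{Electron. J. Stat.} 9.

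Cai, T. and Z. Guo (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.} 45.

Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48.

Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21.

Chernozhukov, V., C. Hansen and M. Spindler (2015). Valid post-selection and post-regularization inference: an elementary, general approach. \emph{Annu. Rev. Econ.} 7. arXiv:1501.03430.

Chernozhukov, V., W. Newey and R. Singh (2022). Debiased machine learning of global and local parameters using regularized Riesz representers. \emph{Econom. J.} 25.

Chetverikov, D., J. S{\o}rensen and A. Tsyvinski (2026). Triple/double-debiased Lasso. arXiv:2603.20134.

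Collina, N., J. Lu, G. Noarov and A. Roth (2026). The sample complexity of multicalibration. arXiv:2604.21923.

Freund, Y. and R. Schapire (1999). Adaptive game playing using multiplicative weights. \emph{Games Econ. Behav.} 29.

Gu, Y. (2026). Optimal use of a black-box learner in semiparametric estimation. arXiv:2607.21541.

Gu, Y., Q. Yin, T. Cai and J. Fan (2026). Optimally taming biases in black-box models for efficient semiparametric estimation. arXiv:2606.06368.

H\'ebert-Johnson, \'U., M. Kim, O. Reingold and G. Rothblum (2018). Multicalibration: calibration for the (computationally-identifiable) masses. \emph{Proc. ICML}.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58.

Javanmard, A. and A. Montanari (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} 15.

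Javanmard, A. and A. Montanari (2018). Debiasing the lasso: optimal sample size for Gaussian designs. \emph{Ann. Statist.} 46.

Liu, L., X. Wang and Y. Wang (2023). Root-n consistent semiparametric learning with high-dimensional nuisance parameters under minimal sparsity. arXiv:2305.04174.

Ning, Y. and H. Liu (2017). A general theory of hypothesis tests and confidence regions for sparse high dimensional models. \emph{Ann. Statist.} 45.

Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields} 166.

Ren, Z., T. Sun, C.-H. Zhang and H. Zhou (2015). Asymptotic normality and optimalities in estimation of large Gaussian graphical models. \emph{Ann. Statist.} 43.

van de Geer, S. (2019). On the asymptotic variance of the debiased Lasso. \emph{Electron. J. Stat.} 13. arXiv:1708.07986.

van de Geer, S., P. B\"uhlmann, Y. Ritov and R. Dezeure (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. \emph{Ann. Statist.} 42.

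Voltarelli, L. and R. I. Oliveira (2026). Debiasing the Lasso under weaker tail assumptions. arXiv:2608.04800.

Wang, Y. and R. Shah (2024). Debiased inverse propensity score weighting for estimation of average treatment effects with high-dimensional confounders. \emph{Ann. Statist.} 52.

Xia, L., B. Nan and Y. Li (2023). Debiased lasso for generalized linear models with a diverging number of covariates. \emph{Biometrics} 79.

Zhang, C.-H. and S. Zhang (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. B} 76.

\endgroup
\end{document}
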